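\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bF}{\boldsymbol{F}}
\newcommand{\bV}{\boldsymbol{V}}
\newcommand{\bnu}{\boldsymbol{\nu}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\title[Global existence for multicomponent reactive flows]{A short proof of global existence for multicomponent reactive flows with Stefan-Maxwell diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a combustion model coupling the Navier-Stokes and heat equations with reaction-diffusion equations of Stefan-Maxwell type. We give a short proof of the theorems of Marion and Temam on the global existence of weak solutions with nonnegative temperature and mass fractions. The unknowns are written as the gradient of a convex function. The proof then consists of one Galerkin approximation, one energy estimate and one passage to the limit.
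\end{abstract}

\maketitle

\section{Introduction}\label{s1}

This article is concerned with the equations of a premixed flame in a vertical channel. The gas contains $N$ reacting species, and each pair of species has its own binary diffusion coefficient. The diffusion fluxes are then known only implicitly, through the Stefan-Maxwell equations, and the flux of each species involves the gradients of all the others. In space dimension $n=2$ or $3$ the model is made of:

- the incompressible Navier-Stokes equations, with a buoyancy force, for the velocity $\bv$ and the pressure $p$,

- a heat equation, with a chemical source, for the temperature $\theta$,

- a quasilinear system for the mass fractions $Y_1,\dots,Y_N$.

Marion and Temam \cite{MT15} proved that this problem has a weak solution for all time, with $\theta\ge0$, $Y_i\ge0$ and $\sum Y_i=1$. They extend the diffusion coefficients to unphysical values of the $Y_i$, add a $q$-Laplacian, and solve the modified equations by the Galerkin and monotonicity methods. They then recover the constraints by maximum principle and uniqueness arguments. A second limit, in a regularization of the logarithm, yields the estimate for the Gibbs energy, and a third one removes the $q$-Laplacian.

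The other known approach takes the chemical potentials (entropy variables) as unknowns, so that the constraints on the $Y_i$ hold automatically. It was applied to the Stefan-Maxwell equations by J\"ungel and Stelzer \cite{JS13}, and to their isothermal coupling with the Navier-Stokes equations by Chen and J\"ungel \cite{CJ15}; see \cite{Jun15} for the general method. These proofs combine a time discretization, a higher order regularization, the Leray-Schauder theorem and a discrete Aubin lemma. Braukhoff, Perugia and Stocker \cite{BPS22} avoid the time discretization by a regularized space-time Galerkin method, which uses the Leray-Schauder theorem, two successive limits and the div-curl lemma. The existence theorems in these four articles are for no-flux boundary conditions. For recent work in other directions, see \cite{Geo26} on the whole space and \cite{Bot26} on strong solutions for three species.

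We also use entropy variables, but the only approximate problem that we solve is an ordinary differential system. The whole vector of unknowns is written as $U=D\Lambda(W)$ with $\Lambda$ convex. We replace $\partial_tU$ by $\partial_t(U+\eps_mW)$ and look for $W$ in a space of dimension $m$. Multiplying by $W$ gives all the estimates, and we let $m\to\infty$. Two choices keep the argument short. For the species, $\Lambda$ is defined by a scalar equation from which its convexity is immediate, and no species has to be eliminated. For the temperature, $\Lambda$ is flat on a half-line, so that $\theta\ge0$ holds already for the Galerkin approximations. We need no added spatial operator, fixed point argument, maximum principle or extension of the coefficients, and no limit equation is ever tested with a nonlinear function of its solution.

Most of the individual devices are known. The closest construction is that of Mucha, Pokorn\'y and Zatorska \cite{MPZ15}. As one of several levels of approximation for compressible mixtures, they add a small multiple of the logarithms of the densities under the time derivative and use a Galerkin method for these logarithms. A related regularization is found in \cite{BHJ24}, and Galerkin methods in entropy variables in \cite{DDGG20}, \cite{Egg19}. The representation of the densities as the gradient of a conjugate free energy is used in \cite{DDGG20} and, for incompressible mixtures, by Bothe and Druet \cite{BD21}. Our energy $G$ is that of Alt and Luckhaus \cite{AL83}, and the compactness argument goes back to Hopf \cite{Hop51}. The dissipation identity in Section \ref{s3} and the bound on the reaction terms are the same as in \cite{MT15}; we prove them again. What we add is the reduction of the whole coupled problem, including the inflow and the sign of the temperature, to a single approximation.

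The plan is as follows. Section \ref{s2} contains the model and the two existence theorems, stated for an abstract class of fluxes. In Section \ref{s3} we check that the Stefan-Maxwell fluxes belong to this class. In Section \ref{s4} we carry out the construction and solve the equations for the species, the velocity and temperature being given. In Section \ref{s5} we obtain the result for the coupled system by adding two terms to $\Lambda$.

\section{The Model and the Main Results}\label{s2}

\subsection{Setting of the problem}
Let $\Omega=\Omega'\times(0,h)\subset\R^n$, where $\Omega'$ is a bounded open interval ($n=2$) or rectangle ($n=3$). We call $\Gamma_0$, $\Gamma_h$ and $\Gamma_\ell$ the bottom, the top and the lateral part of $\partial\Omega$. The outward normal is $\bnu$ and the upward unit vector is $\be_n$. With $Y=(Y_1,\dots,Y_N)$, the equations are
\begin{gather}
\partial_t\bv+(\bv\cdot\nabla)\bv-Pr\,\Delta\bv+\nabla p=\sigma\theta\be_n,\qquad \dv\bv=0,\label{ns}\\
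\partial_t\theta+\bv\cdot\nabla\theta-\Delta\theta=f(\theta,Y):=-\sum_{i=1}^Nh_i\omega_i(\theta,Y),\label{heat}\\
\partial_tY_i+\bv\cdot\nabla Y_i+\dv\bF_i=\omega_i(\theta,Y),\qquad \bF_i=-\sum_{j=1}^Na_{ij}(Y)\nabla Y_j,\quad 1\le i\le N,\label{chem}
\end{gather}
where $Pr,\sigma,h_i$ are positive constants. The boundary conditions are
\begin{gather}
v_i=0\text{ on }\partial\Omega\ (i<n),\qquad v_n=1\text{ on }\Gamma_0\cup\Gamma_h,\qquad \partial_{\bnu}v_n=0\text{ on }\Gamma_\ell,\label{bcv}\\
\theta=0\text{ on }\Gamma_0,\qquad\partial_{\bnu}\theta=0\text{ on }\Gamma_h\cup\Gamma_\ell,\label{bct}\\
Y=Y^u\text{ on }\Gamma_0,\qquad\bF_i\cdot\bnu=0\text{ on }\Gamma_h\cup\Gamma_\ell.\label{bcy}
\end{gather}
We write $\mathbf 1=(1,\dots,1)\in\R^N$ and
\[
\Sigma=\{Y\in[0,1]^N:\ Y\cdot\mathbf 1=1\},\qquad\Sigma_+=\{Y\in\Sigma:\ Y_i>0\ \forall i\},\qquad E=\mathbf 1^\perp .
\]
The composition $Y^u$ of the unburnt gas is a fixed point of $\Sigma_+$. Given the molecular masses $M_i>0$, the mole fractions $X=X(Y)$ and the chemical potentials $\mu=\mu(Y)$ are
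\begin{equation}\label{XY}
X_i=\frac{Y_i}{M_iY_M},\quad\text{where } Y_M=\sum_j\frac{Y_j}{M_j},\qquad\mu_i=\frac1{M_i}\log X_i\quad(\text{if }Y_i>0).
\end{equation}
The map $Y\mapsto X$ is a bijection of $\Sigma$, and of $\Sigma_+$, with inverse
\begin{equation}\label{YX}
Y_i=M_iX_i\Big/\sum_jM_jX_j .
\end{equation}
Both maps are smooth near the compact set $\Sigma$. The letter $D$ denotes differentiation with respect to the state variables, and $\nabla$ with respect to $x$.

Concerning the matrix $a=(a_{ij})$, we assume that it is continuous on $\Sigma$ and that, for some $c_1>0$,
\begin{equation}\label{Ha}
a(Y)\xi\in E\quad\text{and}\quad a(Y)\xi\cdot D\mu(Y)\xi\ge c_1|\xi|^2,\qquad\forall\,Y\in\Sigma_+,\ \xi\in E.
\end{equation}
Concerning the rates $\omega=(\omega_i)$, we assume that on $[0,\infty)\times\Sigma$
\begin{equation}\label{Hw}
\omega_i=\alpha_i-Y_i\beta_i\ \text{ with $\alpha_i,\beta_i$ continuous, bounded and $\ge0$},\qquad\omega\cdot\mathbf 1=0.
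\end{equation}
For $\theta<0$ we put $\omega(\theta,Y)=\omega(0,Y)$. For the coupled system we also assume that
\begin{equation}\label{Hf}
f(0,Y)\ge0,\qquad\forall\,Y\in\Sigma .
\end{equation}

\begin{rem}
These assumptions follow from those of \cite{MT15}. Indeed \eqref{Hw} and \eqref{Hf} are contained in (2.15)--(2.19) there. For smooth $Y:\overline\Omega\to\Sigma_+$, their hypotheses (2.9) and (2.12) say that
\[
\sum_i\bF_i=0,\qquad-\sum_i\bF_i\cdot\nabla\mu_i\ge c_1|\nabla Y|^2 ,
\]
almost everywhere and hence everywhere. Given $y\in\Sigma_+$ and $\xi\in E$, take $Y(x)=y+\delta(x_1-\bar x_1)\xi$ with $\bar x\in\Omega$ and $\delta>0$ small. Evaluating at $\bar x$ gives \eqref{Ha}. We do not use the rationality of the $a_{ij}$, their values outside $\Sigma$, or the structure conditions (2.10), (2.11) of \cite{MT15}.
\end{rem}

\subsection{Existence theorems}
We denote by $(\cdot,\cdot)$ and $\|\cdot\|$ the scalar product and norm of $L^2(\Omega)$, for any number of components. Let $H^1_{\Gamma_0}=\{z\in H^1(\Omega):z=0\text{ on }\Gamma_0\}$ and
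\[
V=\{\bu\in H^1(\Omega)^n:\ \dv\bu=0,\ u_i=0\text{ on }\partial\Omega\ (i<n),\ u_n=0\text{ on }\Gamma_0\cup\Gamma_h\}.
\]
We study two problems: the \emph{chemistry system} \eqref{chem}, \eqref{bcy}, in which $\bv$ and $\theta$ are given, and the \emph{full system} \eqref{ns}--\eqref{bcy}, in which we set $\bv=\be_n+\bu$. The following notation covers both.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|c|c}
&\text{chemistry system}&\text{full system}\\ \hline
\text{unknown }U\in\R^k&Y&(\bu,\theta,Y)\\
\text{inflow value }U^u&Y^u&(0,0,Y^u)\\
\text{physical states }K&\Sigma&\R^n\times[0,\infty)\times\Sigma\\
\text{test functions }\cV&(H^1_{\Gamma_0})^N&V\times H^1_{\Gamma_0}\times(H^1_{\Gamma_0})^N\\
\text{diffusion matrix }A(Y)&a(Y)&\operatorname{diag}(Pr\,I_n,\,1,\,a(Y))\\
\text{source }R(\theta,Y)&\omega&(\sigma\theta\be_n,\,f,\,\omega)
\end{array}
\]
Let $\cH$ be the closure of $\cV$ in $L^2(\Omega)^k$; note that $U^u\in\cH$. We set
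\begin{equation}\label{form}
\cA(U;Z)=\int_\Omega\Big\{[(\bv\cdot\nabla)U]\cdot Z+\sum_{l=1}^nA(Y)\partial_lU\cdot\partial_lZ-R(\theta,Y)\cdot Z\Big\}dx .
\end{equation}
A \emph{weak solution} on $[0,T]$ with initial value $U_0$ is a weakly continuous function $U:[0,T]\to\cH$ such that
\begin{gather}
U\in L^\infty(0,T;L^2(\Omega)^k),\qquad U-U^u\in L^2(0,T;\cV),\label{reg}\\
(U(t),Z)+\int_0^t\cA(U;Z)\,ds=(U_0,Z),\qquad\forall\,Z\in\cV,\ t\in[0,T].\label{weak}
\end{gather}
This is the usual variational formulation, integrated in time. The Dirichlet conditions are contained in \eqref{reg}, and the other boundary conditions are the natural ones for \eqref{weak}. The pressure is recovered as a distribution in the classical way \cite[Ch.~III]{Tem77}.

The next two statements contain Theorems 2.1 and 2.2 of \cite{MT15}. In both, $T>0$ is arbitrary, $a$ is continuous on $\Sigma$, and $Y_0:\Omega\to\Sigma$ is measurable.

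\begin{thm}\label{t1}
Assume \eqref{Ha} and \eqref{Hw}. Let $\theta$ be measurable on $\Omega\times(0,T)$, and let $\bv-\be_n\in L^\infty(0,T;L^2(\Omega)^n)\cap L^2(0,T;V)$. Then the chemistry system has a weak solution $Y$ with initial value $Y_0$, such that
\begin{gather}
0\le Y_i(x,t)\le1,\quad\sum_iY_i(x,t)=1\qquad\text{for all }t\in[0,T]\text{ and a.e. }x\in\Omega,\label{simplex}\\
\partial_tY_i\in L^2(0,T;(H^1_{\Gamma_0})'),\qquad Y_i\in C([0,T];L^2(\Omega)).\label{cont}
\end{gather}
\end{thm}

\begin{thm}\label{t2}
Assume \eqref{Ha}--\eqref{Hf}. Let $\theta_0\in L^2(\Omega)$ with $\theta_0\ge0$, and let $\bv_0\in L^2(\Omega)^n$ with $\dv\bv_0=0$ and $(\bv_0-\be_n)\cdot\bnu=0$ on $\partial\Omega$.\footnote{That is, the vertical component of $\bv_0$ is $1$ on $\Gamma_0\cup\Gamma_h$ and its normal component vanishes on $\Gamma_\ell$.} Then the full system has a weak solution with initial value $U_0=(\bv_0-\be_n,\theta_0,Y_0)$, which satisfies \eqref{simplex}, \eqref{cont} and
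\[
\theta(x,t)\ge0\qquad\text{for all }t\in[0,T]\text{ and a.e. }x\in\Omega .
\]
\end{thm}

\section{The Stefan-Maxwell Fluxes}\label{s3}

This section shows that the theorems apply to the physical fluxes; it is not needed for their proofs. These fluxes are $\bF_i=Y_i\bV_i$, where
\[
\nabla X_i=\sum_{j\ne i}d_{ij}X_iX_j(\bV_j-\bV_i),\qquad\sum_iY_i\bV_i=0,
\]
with constants $d_{ij}=d_{ji}>0$. By \eqref{XY} these equations take the following form, which keeps a meaning when some species are absent:
\begin{equation}\label{SM}
L(Y)\bF=-\nabla X,\quad\sum_i\bF_i=0,\qquad(L(Y)F)_i:=\sum_{j\ne i}\frac{d_{ij}\,(Y_jF_i-Y_iF_j)}{M_iM_jY_M^2}.
\end{equation}
The matrix $L(Y)$ acts on each spatial component of $\bF$ separately.

\begin{thm}\label{t3}
There is a matrix $a$, continuous on $\Sigma$ and satisfying \eqref{Ha}, such that for every $Y\in H^1(\Omega)^N$ with values in $\Sigma$ the unique solution of \eqref{SM} is $\bF=-a(Y)\nabla Y$.
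\end{thm}

\begin{proof}
Fix $Y\in\Sigma$. Since $d_{ij}=d_{ji}$, the range of $L=L(Y)$ lies in $E$. If $F_i=Y_is_i$ for some $s\in\R^N$, then
\begin{equation}\label{diss}
(LF)_i=\sum_{j\ne i}d_{ij}X_iX_j(s_i-s_j),\qquad s\cdot LF=\sum_{i<j}d_{ij}X_iX_j(s_i-s_j)^2 .
\end{equation}

Suppose that $F\in E$ and $LF=0$. If $Y_i=0$, then $(LF)_i$ is a positive multiple of $F_i$, so $F_i=0$. Hence we can write $F_i=Y_is_i$ for all $i$, and \eqref{diss} shows that $s_i=s_j$ whenever $Y_iY_j>0$. Thus $F$ is a multiple of $Y$, and $F\in E$ forces $F=0$. Therefore $L$ is an automorphism of $E$. Since $\sum X_i\equiv1$, the range of $DX(Y)$ lies in $E$, and we may define
\[
a(Y)=(L(Y)|_E)^{-1}DX(Y).
\]
This matrix is continuous on $\Sigma$, has its range in $E$, and gives the unique solution of \eqref{SM}.

Now let $Y\in\Sigma_+$ and $\xi\in E$. Put $F=a(Y)\xi$, $s_i=F_i/Y_i$ and $\eta=DX(Y)\xi=LF$. By \eqref{XY}, $(D\mu(Y)\xi)_i=Y_M\eta_i/Y_i$, so that
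\[
a(Y)\xi\cdot D\mu(Y)\xi=Y_M\,s\cdot LF .
\]
The Cauchy-Schwarz inequality in the first formula of \eqref{diss} gives $|\eta|^2\le2(\max d_{ij})\,s\cdot LF$. Finally $Y_M\ge1/\max M_i$, and $|\xi|\le C|\eta|$ because the map \eqref{YX} has bounded derivatives on $\Sigma$. This proves \eqref{Ha}.
\end{proof}

\section{The Chemistry System}\label{s4}

In this section we prove Theorem \ref{t1}. The construction is written in the common notation of Section \ref{s2}, so that it will serve for Theorem \ref{t2} as well.

\subsection{The convex potential}
Let $\Lambda\in C^2(\R^k)$ be convex, with bounded Hessian and $\Lambda(0)=0$. We set
\[
\Phi=D\Lambda,\qquad G(W)=W\cdot\Phi(W)-\Lambda(W).
\]
Convexity gives $G\ge0=G(0)$, and differentiation gives
\begin{equation}\label{dG}
DG(W)\zeta=W\cdot D\Phi(W)\zeta,\qquad\zeta\in\R^k .
\end{equation}
We call $\Lambda$ a \emph{potential} for the chemistry system or the full system, with initial value $U_0$, if there are constants $c,C>0$ such that, for all $W,\zeta\in\R^k$:
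\begin{itemize}
\item[(P1)] $\Phi(\R^k)\subset K$, $\ \Phi(\cV)\subset U^u+\cV$, and $U_0$ belongs to the $L^2$ closure of $\Phi(\cH)$;
\item[(P2)] $c\,(1+|\Phi(W)|^2)\le1+G(W)\le C(1+|\Phi(W)|^2)$;
\item[(P3)] $A\,D\Phi(W)\zeta\cdot\zeta\ge c\,|D\Phi(W)\zeta|^2$;
\item[(P4)] $R\cdot W\le C(1+G(W))$.
\end{itemize}
Here $A$ and $R$ are evaluated at the state $U=\Phi(W)$. For the chemistry system, (P4) is required for every value of $\theta$.

Let $X^u=X(Y^u)$ and $\mu^u=\mu(Y^u)$. For $w\in\R^N$ we define the real number $\lambda=\lambda(w)$ by
\begin{equation}\label{lambda}
\sum_{i=1}^NX_i^u\,e^{M_i(w_i-\lambda)}=1 .
\end{equation}

\begin{prop}\label{p1}
Under the assumptions \eqref{Ha} and \eqref{Hw}, the function $\lambda$ is a potential for the chemistry system, for any measurable $Y_0:\Omega\to\Sigma$. Moreover $g(w)=w\cdot D\lambda(w)-\lambda(w)$ and $\omega(\theta,D\lambda(w))\cdot w$ are bounded from above.
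\end{prop}

\begin{proof}
As a function of $\lambda$, the sum in \eqref{lambda} decreases from $+\infty$ to $0$ with negative derivative. So $\lambda(w)$ is well defined and smooth, and $\lambda(0)=0$. The sum is a convex function of $(w,\lambda)$, and the set where it is $\le1$ is the epigraph of $\lambda$. Hence $\lambda$ is convex.

Call $X_i$ the $i$-th term of the sum. Then $X\in\Sigma_+$; let $Y\in\Sigma_+$ be the corresponding mass fractions \eqref{YX}. Differentiating \eqref{lambda} gives $M_iX_i=(\sum_jM_jX_j)\,\partial\lambda/\partial w_i$. Together with the definition of $X_i$, this yields
\begin{equation}\label{key}
D\lambda(w)=Y,\qquad w=\mu(Y)-\mu^u+\lambda(w)\mathbf 1 .
\end{equation}
The Hessian of $\lambda$ is bounded, since $\partial X_i/\partial w_j=M_iX_i(\delta_{ij}-Y_j)$ is bounded and \eqref{YX} is smooth on $\Sigma$.

(P1). We have $D\lambda(0)=Y^u$, so $D\lambda$ maps $\cV$ into $Y^u+\cV$ by the chain rule in $H^1$. For $y\in\Sigma_+$, the choice $w=\mu(y)-\mu^u$ gives $\lambda(w)=0$ and $D\lambda(w)=y$. Thus, for $0<\delta<1$, the function $(1-\delta)Y_0+\delta Y^u$ is the image under $D\lambda$ of a bounded measurable function, which belongs to $\cH=L^2(\Omega)^N$. These images tend to $Y_0$ as $\delta\to0$.

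(P2). By \eqref{key} and $\mu_i\le0$, we have $0\le g(w)=Y\cdot(\mu-\mu^u)\le\max_i|\mu_i^u|$. Also $|Y|\le1$.

(P3). Let $\xi=D^2\lambda(w)\zeta$. Then $\xi\in E$, because $D\lambda\cdot\mathbf 1\equiv1$. Differentiating \eqref{key} gives $\zeta=D\mu(Y)\xi+(Y\cdot\zeta)\mathbf 1$. Hence, by \eqref{Ha},
\[
a(Y)\xi\cdot\zeta=a(Y)\xi\cdot D\mu(Y)\xi\ge c_1|\xi|^2 .
\]

(P4). By \eqref{key}, \eqref{Hw} and $\alpha_i\mu_i\le0$,
\[
\omega\cdot w=\omega\cdot(\mu-\mu^u)\le Y_M\sum_i\beta_iX_i|\log X_i|+|\omega|\,|\mu^u|\le C.\qedhere
\]
\end{proof}

Theorem \ref{t1} is now a consequence of the next statement, whose proof occupies the rest of this section.

\begin{prop}\label{p2}
Consider the chemistry system under the assumptions of Theorem \ref{t1}, or the full system under those of Theorem \ref{t2}. If there is a potential, then there is a weak solution $U$ with initial value $U_0$ such that $U(x,t)\in K$ for all $t\in[0,T]$ and a.e.\ $x\in\Omega$, and \eqref{cont} holds.
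\end{prop}

\subsection{The approximate equations}
Choose $Z_1,Z_2,\dots$ in $\cV$, orthonormal in $L^2$ and with dense span in $\cV$, and let $\cV_m$ be the span of $Z_1,\dots,Z_m$. The union of the $\cV_m$ is dense in $\cH$ and $\Phi$ is Lipschitz. So by (P1) there are $W_{0m}\in\cV_m$ with $\Phi(W_{0m})\to U_0$ in $L^2$. We put
\[
\eps_m=(m+\|W_{0m}\|^2)^{-1},\qquad\text{so that}\quad\eps_m\to0,\quad\eps_m\|W_{0m}\|^2\le1 .
\]
We look for $W_m:[0,T]\to\cV_m$ with $W_m(0)=W_{0m}$ and
\begin{equation}\label{gal}
\frac d{dt}(U_m+\eps_mW_m,Z)+\cA(U_m;Z)=0\quad\forall\,Z\in\cV_m,\qquad\text{where }U_m=\Phi(W_m).
\end{equation}
Since $U_m$ takes its values in $K$, the coefficients $A$ and $R$ are defined at $U_m$. We call $\bv_m,\theta_m,Y_m$ the fields that occur in $\cA(U_m;Z)$; for the chemistry system, $\bv_m=\bv$ and $\theta_m=\theta$. In both cases $\bv_m-\be_n\in V$ for a.e.\ $t$.

In terms of the coordinates $\gamma\in\R^m$ of $W_m$, \eqref{gal} reads
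\[
B(\gamma)\gamma'=b(t,\gamma),\qquad B_{ij}=(D\Phi(W_m)Z_j,Z_i)+\eps_m\delta_{ij},\qquad b_i=-\cA(U_m;Z_i).
\]
The matrix $B$ is symmetric, and $B\ge\eps_mI$ because $\Lambda$ is convex. Since $A$ is bounded, $|R|\le C(1+|U|)$ and $H^1(\Omega)\subset L^6(\Omega)$, we have
\begin{equation}\label{Abound}
|\cA(U_m;Z)|\le C\big\{(1+\|\bv_m\|_{L^3})\|\nabla U_m\|+1+\|U_m\|\big\}\|Z\|_{H^1}.
\end{equation}
Recall that $\partial_lU_m=D\Phi(W_m)\partial_lW_m$, with $D\Phi$ bounded and continuous. By dominated convergence, $B^{-1}b$ is continuous in $\gamma$ for a.e.\ $t$. It is measurable in $t$ and, for $\gamma$ in a bounded set, it is bounded by an integrable function of $t$, by \eqref{Abound}. These are the hypotheses of Carath\'eodory's theorem \cite[Ch.~2]{CL55}. It provides an absolutely continuous solution, which extends to $[0,T]$ unless it becomes unbounded.

\subsection{The energy estimate}
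We take $Z=W_m(t)$ in the identity $(\partial_tU_m+\eps_m\partial_tW_m,Z)+\cA(U_m;Z)=0$. By \eqref{dG},
\[
W_m\cdot\partial_tU_m=\partial_tG(W_m),\qquad W_m\cdot(\bv_m\cdot\nabla)U_m=\dv\big(G(W_m)\bv_m\big).
\]
The field $G(W_m)\bv_m$ belongs to $W^{1,1}(\Omega)^n$, because $|DG(W)|\le C|W|$ and $H^1\subset L^6$. Moreover $G(W_m)=G(0)=0$ on $\Gamma_0$, while $\bv_m\cdot\bnu=0$ on $\Gamma_\ell$ and $\bv_m\cdot\bnu=1$ on $\Gamma_h$. So the convective term equals $\int_{\Gamma_h}G(W_m)\,d\Gamma\ge0$. Using (P3) with $\zeta=\partial_lW_m$, and (P4), we obtain
\begin{equation}\label{energy}
\frac d{dt}\int_\Omega\Big(G(W_m)+\frac{\eps_m}2|W_m|^2\Big)dx+c\,\|\nabla U_m\|^2\le C\int_\Omega\big(1+G(W_m)\big)dx .
\end{equation}
At $t=0$ the integral on the left is bounded independently of $m$, by (P2) and the choice of $W_{0m}$ and $\eps_m$. Gronwall's lemma bounds it on the whole interval of existence. In particular $W_m$ stays bounded for fixed $m$, and so exists on $[0,T]$. Using (P2) again, we conclude that
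\begin{equation}\label{est}
\sup_{0\le t\le T}\big(\|U_m(t)\|^2+\eps_m\|W_m(t)\|^2\big)+\int_0^T\|\nabla U_m\|^2dt\le C,
\end{equation}
with $C$ independent of $m$.

\subsection{Passage to the limit $m\to\infty$}
We extract subsequences without changing notation, and we write $Q=\Omega\times(0,T)$.

\smallskip
\emph{Weak convergence.} By \eqref{est}, $\|\eps_mW_m(t)\|\le C\eps_m^{1/2}\to0$ uniformly in $t$. In both problems $\bv_m$ is bounded in $L^\infty(0,T;L^2)\cap L^2(0,T;H^1)$. The inequality
\begin{equation}\label{L3}
\|z\|_{L^3}^2\le\|z\|\,\|z\|_{L^6}\le C\|z\|\,\|z\|_{H^1}
\end{equation}
shows that it is bounded in $L^4(0,T;L^3)$. By \eqref{Abound}, $\cA(U_m;Z_j)$ is then bounded in $L^{4/3}(0,T)$ for each $j$. So, by \eqref{gal}, the functions $(U_m+\eps_mW_m,Z_j)$, $m\ge j$, are bounded and equicontinuous on $[0,T]$. By the Arzel\`a-Ascoli theorem and a diagonal extraction, $(U_m,Z_j)$ converges uniformly on $[0,T]$ for every $j$. The $Z_j$ form an orthonormal basis of $\cH$ and the $U_m(t)$ are bounded in $\cH$. Hence
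\begin{equation}\label{wk}
U_m(t)\rightharpoonup U(t)\quad\text{weakly in }L^2(\Omega)^k,\text{ for every }t\in[0,T],
\end{equation}
where $U:[0,T]\to\cH$ is bounded and weakly continuous. By \eqref{est} and (P1) we also have $U_m-U^u\rightharpoonup U-U^u$ in $L^2(0,T;\cV)$, which gives \eqref{reg}. The functions with values in $K$ form a closed convex subset of $L^2(\Omega)^k$, so \eqref{wk} gives $U(x,t)\in K$ for every $t$ and a.e.\ $x$.

\smallskip
\emph{Strong convergence.} The embedding $L^2(\Omega)\subset H^1(\Omega)'$ is compact. So \eqref{wk} and dominated convergence imply that $U_m\to U$ in $L^2(0,T;(H^1)')$, and
\[
\int_0^T\|U_m-U\|^2dt\le\|U_m-U\|_{L^2(0,T;(H^1)')}\,\|U_m-U\|_{L^2(0,T;H^1)}\longrightarrow0 .
\]
We may assume that $U_m\to U$ a.e.\ in $Q$. By \eqref{L3}, $\bv_m\to\bv$ in $L^2(0,T;L^3)$.

\smallskip
\emph{The equation.} Fix $Z=Z_j$, which belongs to $L^6$. The functions $a$ and $\omega$ are continuous and bounded, and the buoyancy term is linear. Therefore
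\[
Z\otimes\bv_m\to Z\otimes\bv,\qquad A(Y_m)^T\partial_lZ\to A(Y)^T\partial_lZ,\qquad R(\theta_m,Y_m)\to R(\theta,Y)
\]
strongly in $L^2(Q)$, whereas $\nabla U_m\rightharpoonup\nabla U$ weakly in $L^2(Q)$. It follows that $\int_0^t\cA(U_m;Z)\,ds\to\int_0^t\cA(U;Z)\,ds$ for every $t$. Integrating \eqref{gal} over $(0,t)$ and letting $m\to\infty$, we obtain \eqref{weak} for $Z=Z_j$. The bound \eqref{Abound} holds for $U$ too, so \eqref{weak} extends to all $Z\in\cV$ by density.

\smallskip
\emph{Continuity of $Y$.} For $z\in H^1_{\Gamma_0}$, since $0\le Y_i\le1$,
\[
\Big|\int_\Omega(\bv\cdot\nabla Y_i)z\,dx\Big|=\Big|\int_{\Gamma_h}Y_iz\,d\Gamma-\int_\Omega Y_i\,\bv\cdot\nabla z\,dx\Big|\le C(1+\|\bv\|)\|z\|_{H^1}.
\]
Thus \eqref{weak} gives $\partial_tY_i\in L^2(0,T;(H^1_{\Gamma_0})')$. A function in $L^2(0,T;H^1_{\Gamma_0})$ with such a derivative agrees for a.e.\ $t$ with an element of $C([0,T];L^2(\Omega))$ \cite[Ch.~III, Lemma 1.2]{Tem77}. We apply this to $Y_i-Y_i^u$; by weak continuity the agreement holds for all $t$. This gives \eqref{cont}, and Proposition \ref{p2} and Theorem \ref{t1} are proved. \qed

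\section{The Full System}\label{s5}

By Proposition \ref{p2}, Theorem \ref{t2} will be proved once we exhibit a potential for the full system. Define the $C^1$ function
\[
\varphi(\tau)=0\ \text{ for }\tau\le0,\qquad\varphi(\tau)=\tfrac12\tau^2\ \text{ for }0\le\tau\le1,\qquad\varphi(\tau)=\tau-\tfrac12\ \text{ for }\tau\ge1 .
\]
It maps $[0,\infty)$ bijectively onto itself and, with $\tau^+=\max(\tau,0)$,
\begin{equation}\label{phi}
0\le\varphi'\le1,\qquad\varphi(\tau)\le\tau^+\le\varphi(\tau)+\tfrac12 .
\end{equation}
For $W=(\bu,\tau,w)\in\R^n\times\R\times\R^N$ we set
\[
\Lambda(W)=\frac12|\bu|^2+\int_0^\tau\varphi(s)\,ds+\lambda(w).
\]
This function is convex and $C^2$, has a bounded Hessian, and vanishes at $0$. We have
\[
\Phi(W)=(\bu,\varphi(\tau),D\lambda(w))=:(\bu,\theta,Y),\qquad G(W)=\frac12|\bu|^2+\int_0^\tau s\varphi'(s)\,ds+g(w).
\]
We check the four properties, using Proposition \ref{p1} for the components $w$.

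(P1). Clearly $\Phi(W)\in K$. Also $\Phi(\cV)\subset U^u+\cV$, since $\Phi$ leaves $\bu$ unchanged and $\varphi(0)=0$. In a bounded Lipschitz domain, a divergence free $L^2$ field with zero normal trace is an $L^2$ limit of smooth, compactly supported, divergence free fields \cite[Ch.~I, Theorem 1.4]{Tem77}. So $\bv_0-\be_n$ belongs to the $L^2$ closure of $V$. Finally $\theta_0=\varphi(\tau_0)$ for a measurable $\tau_0$ with $0\le\tau_0\le\theta_0+\frac12$, hence $\tau_0\in L^2(\Omega)$.

(P2). The function $g$ is bounded and nonnegative, and by \eqref{phi}
\[
\tfrac12\theta^2=\int_0^\tau\varphi(s)\varphi'(s)\,ds\le\int_0^\tau s\varphi'(s)\,ds\le\tfrac12(\tau^+)^2\le\tfrac12\big(\theta+\tfrac12\big)^2 .
\]

(P3). The matrices $A$ and $D\Phi$ are block diagonal, and $\varphi'\ge(\varphi')^2$. So (P3) holds with the constant $\min(Pr,1,c_1)$.

(P4). If $\tau\le0$, then $\theta=0$ and $f(\theta,Y)\tau\le0$ by \eqref{Hf}. If $\tau>0$, then $f(\theta,Y)\tau\le(\theta+\frac12)\sup|f|$. In both cases
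\[
R\cdot W=\sigma\theta u_n+f(\theta,Y)\tau+\omega(\theta,Y)\cdot w\le C(1+|\bu|^2+\theta^2)\le C'(1+G(W)).
\]

Thus $\Lambda$ is a potential, and Proposition \ref{p2} gives a weak solution satisfying \eqref{cont}. The inclusion $U(x,t)\in K$ says exactly that $\theta\ge0$ and that \eqref{simplex} holds. Theorem \ref{t2} is proved. \qed

\begin{thebibliography}{DDGG20}

\bibitem[AL83]{AL83} H.~W. Alt and S. Luckhaus, \emph{Quasilinear elliptic-parabolic differential equations}, Math. Z. 183 (1983), 311--341.

\bibitem[Bot26]{Bot26} D. Bothe, \emph{Global strong solutions for the ternary Maxwell-Stefan diffusion system}, arXiv:2610.00166.

\bibitem[BD21]{BD21} D. Bothe and P.-E. Druet, \emph{Well-posedness analysis of multicomponent incompressible flow models}, J. Evol. Equ. 21 (2021); arXiv:2005.12052.

\bibitem[BHJ24]{BHJ24} M. Braukhoff, F. Huber and A. J\"ungel, \emph{Global martingale solutions for stochastic Shigesada-Kawasaki-Teramoto population models}, Stoch. Partial Differ. Equ. Anal. Comput. 12 (2024).

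\bibitem[BPS22]{BPS22} M. Braukhoff, I. Perugia and P. Stocker, \emph{An entropy structure preserving space-time formulation for cross-diffusion systems: analysis and Galerkin discretization}, SIAM J. Numer. Anal. 60 (2022); arXiv:2006.13069.

\bibitem[CJ15]{CJ15} X. Chen and A. J\"ungel, \emph{Analysis of an incompressible Navier-Stokes-Maxwell-Stefan system}, Comm. Math. Phys. 340 (2015), 471--497; arXiv:1310.3376.

\bibitem[CL55]{CL55} E.~A. Coddington and N. Levinson, \emph{Theory of Ordinary Differential Equations}, McGraw-Hill, New York, 1955.

\bibitem[DDGG20]{DDGG20} W. Dreyer, P.-E. Druet, P. Gajewski and C. Guhlke, \emph{Analysis of improved Nernst-Planck-Poisson models of compressible isothermal electrolytes}, Z. Angew. Math. Phys. 71 (2020).

\bibitem[Egg19]{Egg19} H. Egger, \emph{Structure preserving approximation of dissipative evolution problems}, Numer. Math. 143 (2019), 85--106.

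\bibitem[Geo26]{Geo26} S. Georgiadis, \emph{Global existence of weak solutions for the Maxwell-Stefan system in the whole space}, arXiv:2606.25536.

\bibitem[Hop51]{Hop51} E. Hopf, \emph{\"Uber die Anfangswertaufgabe f\"ur die hydrodynamischen Grundgleichungen}, Math. Nachr. 4 (1951), 213--231.

\bibitem[J\"un15]{Jun15} A. J\"ungel, \emph{The boundedness-by-entropy method for cross-diffusion systems}, Nonlinearity 28 (2015), 1963--2001; arXiv:1403.5419.

\bibitem[JS13]{JS13} A. J\"ungel and I.~V. Stelzer, \emph{Existence analysis of Maxwell-Stefan systems for multicomponent mixtures}, SIAM J. Math. Anal. 45 (2013), 2421--2440.

\bibitem[MT15]{MT15} M. Marion and R. Temam, \emph{Global existence for fully nonlinear reaction-diffusion systems describing multicomponent reactive flows}, J. Math. Pures Appl. 104 (2015), 102--138; arXiv:1310.2624. Numbers refer to the arXiv version.

\bibitem[MPZ15]{MPZ15} P.~B. Mucha, M. Pokorn\'y and E. Zatorska, \emph{Heat-conducting, compressible mixtures with multicomponent diffusion: construction of a weak solution}, SIAM J. Math. Anal. 47 (2015); arXiv:1401.5112.

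\bibitem[Tem77]{Tem77} R. Temam, \emph{Navier-Stokes Equations: Theory and Numerical Analysis}, North-Holland, Amsterdam, 1977.

\end{thebibliography}

\end{document}
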